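# The price of carries: order-optimal rates for computing sums modulo a prime power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two encoders observe correlated sources over $\mathbb Z_{p^r}$, and a decoder wants their sum $Z$. We define an explicit function $\mathcal E$ of the law of $Z$ and show that rate $H(Z)+\mathcal E$ per encoder always suffices. For symmetric sources, every code needs sum rate at least $2H(Z)+c\,\mathcal E$, where $c>0$ depends only on the modulus. This determines the gap to the cut-set bound up to a constant factor, and decides exactly when the Körner–Marton rate is achievable. On the $\mathbb Z_4$ example of Heidari, Shirani and Pradhan, the bounds on the optimal sum rate improve from $[2.88,\,3.34]$ to $[2.932,\,2.984]$.

## 1. The problem and previous results

Let $p$ be prime, $m=p^r$ and $G=\mathbb Z_m$. Two encoders observe the components of an i.i.d. source $(X_1,X_2)\in G^2$. The decoder wants $Z=X_1+X_2$. A pair $(R_1,R_2)$ is *achievable* if, for every $\eta>0$ and all large $n$, some code of length $n$ has rates at most $R_i+\eta$ and block error probability at most $\eta$.

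Logarithms are binary, $h$ is the binary entropy function, and we assume $H(Z)>0$. Write
$$[z]_s=z\bmod p^s,\qquad F_s=H(Z\mid [Z]_s),\qquad \mu=\max_{0\le s<r}\frac{F_s}{r-s}.$$

The source is *symmetric* if $X_1$ is uniform and independent of $Z$. The same is then true of $X_2$, and the cut-set bound is $R_i\ge H(Z)$.

For $r=1$, linear codes attain this bound, by Körner and Marton [1]. Recent work on the modulo-sum problem [2, 3] concerns non-symmetric sources over fields. For $r\ge2$ the following are known.

* **Group codes** achieve $R_1=R_2=r\mu$. See Krithivasan–Pradhan [4], Sahebi–Pradhan [5] and Huang–Skoglund [6].
* **Embeddings.** One may first embed the sum in another abelian group [4]. One may also add a layer of unstructured coding, following Ahlswede and Han [7].
* **Quasi group codes.** Heidari, Shirani and Pradhan [8, Theorem 1] achieve
$$R_i=\log m-\kappa H(W_i\mid Q),\qquad \kappa=\min_{0\le s<r}\frac{(r-s)\log p-F_s}{H(W\mid [W]_s,Q)}. \tag{1}$$
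Here $W_1,W_2\in G$ are independent given $Q$, and $W=W_1+W_2$.

For symmetric sources I know of no earlier converse, valid for arbitrary codes, that exceeds the cut-set bound.

## 2. New results

Define
$$\tau=r-\frac{H(Z)}{\mu}\in[0,r-1],\qquad \lambda_s=\min\{1,(\tau-s+1)^+\},\qquad \varepsilon_s(a)=\Pr(Z\not\equiv a \bmod p^s),$$
$$\boxed{\ \mathcal E=\min_{a\in G}\ \sum_{s=1}^{r-1}\lambda_s\,\varepsilon_s(a).\ }$$
Informally, $\varepsilon_s(a)$ bounds the cost of revealing the $s$-th carry, and $\tau$ is the average number of carries revealed per symbol.

For a symmetric source, let $\Delta^*$ be the minimum achievable sum rate minus $2H(Z)$. When $m=4$, write
$$h_0=H([Z]_1),\qquad h_1=F_1,\qquad \varepsilon=\min\{\Pr(Z\text{ odd}),\Pr(Z\text{ even})\}.$$
In that case $\mathcal E=\varepsilon(1-h_0/h_1)$ if $h_1>h_0$, and $\mathcal E=0$ otherwise.

**Theorem 1.**

(a) For every source, $R_1=R_2=H(Z)+\mathcal E$ is achievable.

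(b) For every symmetric source,
$$\frac{\mathcal E}{3p\,r^4m^4}\ \le\ \Delta^*\ \le\ 2\mathcal E .$$

(c) For every symmetric source over $\mathbb Z_4$ with $\mathcal E>0$,
$$\Delta^*\ \ge\ \frac{h_1-h_0}{3\lceil h_1/(2\varepsilon)\rceil+1/2}\ \ge\ \frac{4}{13}\,\mathcal E .$$

Like (1), part (a) depends only on the law of $Z$. By (b), no bound depending only on that law can improve $\mathcal E$ by more than a constant factor.

**Corollary 2.** Consider a symmetric source, and let $t_0$ be the largest $t$ for which $[Z]_t$ is constant. The cut-set region $\{R_1,R_2\ge H(Z)\}$ is the optimal rate region if and only if
$$F_s\le \frac{r-s}{r-t_0}\,H(Z)\qquad\text{for all }0\le s<r.$$

Indeed, this condition says $\tau\le t_0$, which is equivalent to $\mathcal E=0$.

Theorem 1(a) and the region (1) are both special cases of the next inner bound. Let $\Gamma$ be a finitely generated abelian group. For a subgroup $L\le\Gamma$ and an integer $d\ge2$, let $L_d\le\mathbb Z_d$ be generated by all $\psi(x)$ with $x\in L$ and $\psi\in\operatorname{Hom}(\Gamma,\mathbb Z_d)$.

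**Theorem 3.** Take finitely supported variables with law $P_QP_{X_1X_2}\prod_iP_{U_iV_i|X_iQ}$, where $U_i\in\Gamma$. Put $U=U_1+U_2$ and $T=(Q,V_1,V_2)$, and suppose that $(U,T)$ determines $Z$. Let finitely many weights $w_d\ge0$ satisfy
$$H(U\mid U+L,\,T)\le\sum_d w_d\log|L_d|\qquad\text{for all }L\le\Gamma. \tag{2}$$
Put $B_i=\sum_dw_d\log d-H(U_i\mid X_i,V_i,Q)$. Then every pair satisfying
$$\begin{aligned}
R_1&\ge I(X_1;V_1\mid V_2,Q)+B_1,\\
R_2&\ge I(X_2;V_2\mid V_1,Q)+B_2,\\
R_1+R_2&\ge I(X_1X_2;V_1V_2\mid Q)+B_1+B_2
\end{aligned}$$
is achievable. For every source, the union of these regions contains (1).

The improvement is strict. By a *letterwise embedding scheme* we mean the following. The encoders apply fixed maps $u,v:G\to\Gamma$ to each symbol, and then a common homomorphism to the block. From the sum of the messages, the decoder recovers the sequence $u(X_1)+v(X_2)$, which determines $Z$.

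**Proposition 4.** Consider a symmetric source over $\mathbb Z_4$ with $h_1>h_0$. The excess $R_1+R_2-2H(Z)$ is

* at least $(h_1-h_0)/2$ for Slepian–Wolf codes, for group codes, and for (1) with any auxiliary variables;
* at least $2\min\{h_1-h_0,\ \varepsilon\,h(1/4)\}$ for every letterwise embedding scheme.

Example 2 of [8] is the symmetric source with $P_Z=(0.06,\,0.54,\,0.04,\,0.36)$. Here $\varepsilon=0.1$, $h_0=h(0.1)$ and $h_1=h(0.6)$.

| Scheme or bound | Sum rate |
|---|---|
| Group codes | 3.88 |
| Slepian–Wolf | 3.44 |
| Quasi group codes, as reported in [8] | 3.34 |
| Quasi group codes, any auxiliaries | at least 3.130 |
| Any letterwise embedding scheme | at least 3.042 |
| **Achievable by Theorem 1(a)** | **2.984** |
| **New converse (Section 5.4)** | **2.932** |
| Cut-set bound | 2.880 |

The gain can be an unbounded factor. Take $P_Z=((1-\varepsilon)^2,\ \varepsilon/2,\ \varepsilon(1-\varepsilon),\ \varepsilon/2)$ and let $\varepsilon\to0$. Then $h_1-h_0=\varepsilon(1-h(\varepsilon))$. Every scheme in Proposition 4, and any time-sharing among them, has excess $\Omega(\varepsilon)$. By Theorem 1, $\Delta^*=\Theta(\varepsilon/\log(1/\varepsilon))$.

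**Scope.** The exact value of $\Delta^*$ remains open when it is positive. Proposition 4 does not optimize the regions of [4, 7] over arbitrary test channels. The converse in Theorem 1 applies to those schemes, as it does to all codes.

## 3. Proof of Theorem 3

The first step adapts the usual analysis of random group codes [4, 5, 9].

**Step 1: hashing.** Fix $\eta\in(0,1/2)$ and write $H_L=H(U\mid U+L,T)$. Let $\mathcal L$ be the finite family of subgroups generated by subsets of $\operatorname{supp}U-\operatorname{supp}U$. Call $(u^n,t^n)$ *typical* if it has positive probability and
$$\prod_{j=1}^nP(u_j\mid u_j+L,\,t_j)\ge2^{-n(1+\eta/2)H_L}\qquad\text{for all }L\in\mathcal L .$$
The true pair is typical with probability $1-o(1)$. For fixed $t^n$, each coset of $L^n$ contains at most $2^{n(1+\eta/2)H_L}$ typical sequences.

Choose a random homomorphism $\phi$ on $\Gamma^n$ with $\lceil(1+\eta)w_dn\rceil$ output coordinates in $\mathbb Z_d$, for each $d$. Each coordinate has the form $\sum_j\psi_j(u_j)$, with all $\psi_j$ independent and uniform in $\operatorname{Hom}(\Gamma,\mathbb Z_d)$.

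If the entries of $e\in\Gamma^n$ generate $L$, such a coordinate of $\phi(e)$ is uniform on $L_d$. By (2),
$$\Pr(\phi(e)=0)\le2^{-n(1+\eta)H_L}.$$

Given $T^n$ and $\phi(U^n)$, search for the unique typical sequence with this hash. Classify competitors by the subgroup $L$ generated by the entries of their difference from $U^n$. If $H_L=0$, there are no competitors. Otherwise they contribute error probability at most $2^{-n\eta H_L/2}$. We may therefore fix $\phi$ with error probability $o(1)$.

**Step 2: the information in the messages.** Put $M_i=(V_i^n,\phi(U_i^n))$. Then $(M_1,M_2,Q^n)$ determines $U^n$, and hence $Z^n$, with error probability $o(1)$. Consequently $(M_1,U_2^n,V_2^n,Q^n)$ determines $U_1^n$ with error probability $o(1)$.

Given $(X_1^n,Q^n)$, the pair $(U_2^n,V_2^n)$ is independent of $(U_1^n,V_1^n)$. Fano's inequality thus gives $H(U_1^n\mid M_1,X_1^n,Q^n)=o(n)$, and likewise for encoder 2. Therefore
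$$H(M_i\mid X_i^n,Q^n)=nH(U_i,V_i\mid X_i,Q)-o(n).$$
Bounding the entropy of a hash by its length, we get
$$\begin{aligned}
\tfrac1nI(X_1^n;M_1\mid M_2,Q^n)&=\tfrac1n\big[H(M_1\mid M_2,Q^n)-H(M_1\mid X_1^n,Q^n)\big]\\
&\le I(X_1;V_1\mid V_2,Q)+B_1+O(\eta)+o(1).
\end{aligned}$$
The same calculation bounds $\frac1nI(X_2^n;M_2\mid M_1,Q^n)$ and $\frac1nI(X_1^nX_2^n;M_1M_2\mid Q^n)$ by the other two expressions in the theorem.

Now treat blocks of length $n$ as single letters, with time-sharing variable $Q^n$. The Berger–Tung theorem (see [4, Fact 1]) says that rates exceeding these three mutual informations attain the expected distortion of any reconstruction from $(M_1,M_2,Q^n)$. Take the distortion to be the fraction of wrong symbols of $Z^n$. With $n$ fixed and large, we obtain codes of every large length $N$ whose estimate $\hat Z^N$ has expected error fraction at most $\eta^2$.

**Step 3: removing the remaining errors.** With probability at least $1-\eta$, the vector $Z^N-\hat Z^N$ has at most $\eta N$ nonzero entries. There are at most $2^{N(h(\eta)+\eta\log m)}$ such vectors.

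Let each encoder also send $AX_i^N$, where $A$ is a common uniform $k\times N$ matrix over $G$. The decoder learns $A(Z^N-\hat Z^N)$. A nonzero vector lies in $\ker A$ with probability at most $p^{-k}$. So some $A$ with $k=O(Nh(\eta))$ identifies the error vector, with additional error probability $o(1)$. Letting $\eta\to0$ proves achievability.

**Containment of (1).** Let $J\in\{\lfloor\kappa\rfloor,\lceil\kappa\rceil\}$ have mean $\kappa$. Take independent copies $(Q^{(j)},W_1^{(j)},W_2^{(j)})$ of the auxiliaries in (1), independent of $J$ and of the source. Use $(J,Q^{(1)},\dots,Q^{(J)})$ for time sharing, take $V_i$ constant, and set
$$\Gamma=G^{1+\lceil\kappa\rceil},\qquad U_i=(X_i,W_i^{(1)},\dots,W_i^{(J)},0,\dots,0),\qquad w_m=1 .$$
All other weights are zero. If $L_m=p^sG$, then $L\subseteq p^s\Gamma$. The left side of (2) is then at most
$$F_s+\kappa H(W\mid[W]_s,Q)\le(r-s)\log p=\log|L_m|.$$
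Finally, $B_i=\log m-\kappa H(W_i\mid Q)$. ∎

## 4. Proof of Theorem 1(a)

Splitting symbols into digits is an embedding in the sense of [4]. We split off only $\tau$ digits on average, and hash all positions jointly over several moduli.

Fix $a$ attaining $\mathcal E$. Represent $x=X_1-a$, $y=-X_2$ and $z=Z-a$ in $\{0,\dots,m-1\}$, with base-$p$ digits $x_j,y_j,z_j$. For $0\le c<r$ put
$$D=(x_j-y_j)_{j<c}\in\mathbb Z^c,\qquad T_c=\lfloor x/p^c\rfloor-\lfloor y/p^c\rfloor\in\mathbb Z_{p^{r-c}},\qquad b_c=\sum_{s=1}^c\varepsilon_s(a).$$
Then $z\equiv\sum_{j<c}p^jD_j+p^cT_c\pmod m$. We need three estimates:
$$H(D,T_c)\le H(Z)+b_c, \tag{3}$$
$$H(D\mid D\bmod p)\le b_c, \tag{4}$$
$$H(T_c\mid D,[T_c]_v)\le F_{c+v}\le(r-c-v)\mu\qquad(0\le v\le r-c). \tag{5}$$

For (3), let $\beta_s=\mathbf 1\{[x]_s<[y]_s\}$ be the borrows, with $\beta_0=0$. Then $D_j=z_j+\beta_j-p\beta_{j+1}$ and $T_c=\lfloor z/p^c\rfloor+\beta_c$. The bit $\beta_s$ vanishes when $[z]_s=0$, so $H(\beta_s\mid Z)\le\varepsilon_s(a)$.

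For (4), note that $|D_j|<p$. A zero residue determines $D_j$. A nonzero residue leaves two possibilities, and it implies $[z]_{j+1}\ne0$.

For (5), the pair $(D,[T_c]_v)$ determines $[Z]_{c+v}$, and $(D,Z)$ determines $T_c$.

Now let $Q\in\{\lfloor\tau\rfloor,\lceil\tau\rceil\}$ have mean $\tau$, and write $\pi_c=\Pr(Q=c)$. Then $\Pr(Q\ge s)=\lambda_s$, so $\sum_c\pi_cb_c=\mathcal E$. Take
$$\Gamma=\mathbb Z^{r-1}\times\prod_{c=0}^{r-1}\mathbb Z_{p^{r-c}}.$$

When $Q=c$, let $U_1$ have $x_0,\dots,x_{c-1}$ in its first $c$ integer coordinates, $\lfloor x/p^c\rfloor$ in the factor $\mathbb Z_{p^{r-c}}$, and zeros elsewhere. Let $U_2$ be the negative of the same vector formed from $y$. Thus $U$ is $(D,T_c)$ padded with zeros, and $(U,Q)$ determines $Z$. Take $V_1,V_2$ constant.

Choose a prime $\ell>2p$ and the weights
$$w_{p^{r-c}}=\frac{\pi_c\,\mu}{\log p},\qquad w_\ell=\frac{\mathcal E}{\log\ell}.$$
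They give $B_i=(r-\tau)\mu+\mathcal E=H(Z)+\mathcal E$.

It remains to check (2). Let $L\le\Gamma$ project onto $\Lambda\le\mathbb Z^{r-1}$ and onto $p^{v_c}\mathbb Z_{p^{r-c}}$, where $0\le v_c\le r-c$. The powers of $p$ contribute at least
$$\Sigma=\sum_c\pi_c(r-c-v_c)\mu$$
to the right side of (2). By (5), $H(U\mid U+L,D,Q)\le\Sigma$. There are three cases.

1. **$\Lambda\subseteq\ell\mathbb Z^{r-1}$.** Then $U+L$ determines $D$, because $\ell>2p$. The left side of (2) is at most $\Sigma$.
2. **$\Lambda\not\subseteq\ell\mathbb Z^{r-1}$ but $\Lambda\subseteq p\mathbb Z^{r-1}$.** The modulus $\ell$ contributes $\mathcal E$. Also $U+L$ determines $D\bmod p$, so by (4) the left side is at most $\mathcal E+\Sigma$.
3. **Neither inclusion holds.** Then $L_d=\mathbb Z_d$ for every modulus used. The right side is $H(Z)+\mathcal E$, which suffices by (3). ∎

## 5. The converse

A code close to the cut-set bound has an encoder that almost commutes with translations. Such an encoder must almost obey the subgroup constraints that limit group codes. We apply this principle on a random set of coordinates of density comparable to $H(Z)$. That choice makes the bound order-optimal even when $H(Z)$ is small.

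Sumset inequalities were recently used by Sun [10] to rule out the cut-set bound in a different problem, with three users computing a linear function over a field.

Fix a symmetric source and an achievable pair. By symmetry assume $R_1\le R_2$, and put $\Delta=R_1+R_2-2H(Z)$. Take a sequence of codes with these limiting rates and vanishing error. Write
$$\mathbf X=-X_1^n,\qquad \mathbf Z=Z^n,\qquad \mathbf Y=X_2^n=\mathbf X+\mathbf Z,$$
and let $f(\mathbf X)$ and $g(\mathbf Y)$ be the messages. Then
$$H(f(\mathbf X))\le n\big(H(Z)+\Delta/2\big)+o(n). \tag{6}$$

### 5.1 The cost of a translation

For $v\in G^n$ define
$$\|v\|=H\big(f(\mathbf X+v)\mid f(\mathbf X)\big).$$
Since $\mathbf X$ is uniform, $\|u+v\|\le\|u\|+\|v\|$.

Call a $G$-valued random variable a *step* if it has the law of $Z'-Z''$ for some coupling of two copies of $Z$.

**Lemma 5.** Suppose that $V$ has the law of a sum of $k$ steps, which may be dependent. If $\mathbf V$ has $n$ i.i.d. entries distributed as $V$, then $\mathbb E\|\mathbf V\|\le kn\Delta+o(n)$.

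*Proof.* Since $\mathbf Z$ is independent of $\mathbf Y$, Fano's inequality gives
$$H(f(\mathbf X))\ge H(f(\mathbf X)\mid g(\mathbf Y))=nH(Z)+H(f(\mathbf X)\mid g(\mathbf Y),\mathbf Z)-o(n).$$
The same holds with the encoders exchanged. Adding the two,
$$H(f(\mathbf X)\mid g(\mathbf Y),\mathbf Z)+H(g(\mathbf Y)\mid f(\mathbf X),\mathbf Z)\le n\Delta+o(n).$$
For fixed $z',z''\in G^n$, pass through $g(\mathbf X+z')$ and use translation invariance:
$$\|z'-z''\|\le H(g(\mathbf X+z')\mid f(\mathbf X))+H(f(\mathbf X)\mid g(\mathbf X+z'')).$$
The average of the right side depends only on the marginal laws of $z'$ and $z''$. This proves the case $k=1$. Subadditivity gives the general case. ∎

### 5.2 Approximate subgroup constraints

For a subgroup $K\le G^n$, put $e(K)=H(f(\mathbf X)\mid\mathbf X+K)$.

**Lemma 6.** Let $K\cong(\mathbb Z_{p^b})^N$, and let $\delta$ be the average of $\|v\|$ over $v\in K$. For $0<j<b$,
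$$\frac{b}{b-j}\,e(p^jK)\le e(K)+\frac{(2p-1)\,jb}{2}\,\delta .$$

*Proof.* We use two standard inequalities of Ruzsa and of Kaimanovich–Vershik (see [11, 12]):
$$H(A-B)\le H(A-C)+H(C-B)-H(C)\quad\text{if $C$ is independent of }(A,B), \tag{7}$$
$$H(A+B+C)-H(A+B)\le H(A+C)-H(A)\quad\text{if $A,B,C$ are independent}. \tag{8}$$
The first is submodularity for the pairs $(A-C,C-B)$ and $(A,B)$, each of which determines $A-B$. The second is data processing.

Let $O$ be a fixed choice of representative of the coset $\mathbf X+K$, and put $A_1=\mathbf X-O$. Let $A_2,A_3$ be further independent uniform elements of $K$. Put $M_i=f(O+A_i)$.

A prime denotes conditioning on $(O,M_1,M_2,M_3)$. The $A_i$ remain independent under this conditioning, and the construction is symmetric in the three indices.

Let $a_i=H'(p^iA_1)$. The kernel of multiplication by $p^i$ on $K$ is $p^{b-i}K$, so
$$a_i=(b-i)N\log p-e(K)+e(p^{b-i}K). \tag{9}$$
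The difference $A_2-A_1$ is uniform on $K$ and independent of $\mathbf X$. Hence
$$H'(A_2-A_1)=\log|K|-e(K)+H(M_2\mid O,M_1,A_2-A_1)\le a_0+\delta .$$

We now iterate, as in the estimates for dilates in [12]. By (7), and then (8),
$$H'(A_2-(i+1)A_1)\le H'(A_2-iA_1-A_3)+\delta\le H'(A_2-iA_1)+2\delta .$$
Thus $B=A_2-pA_1$ satisfies $I'(A_1;B)=H'(B)-a_0\le\gamma$, where $\gamma=(2p-1)\delta$. By data processing,
$$H'(p^iB)=a_i+I'(A_1;p^iB)\le a_i+\gamma.$$
On the other hand, for $0\le i\le b-2$,
$$H'(p^iB)\ge H'(p^{i+1}B\mid A_1)+H'(p^iB\mid p^{i+1}B,A_2)=a_{i+1}+(a_{i+1}-a_{i+2}).$$

So $a_i-2a_{i+1}+a_{i+2}\ge-\gamma$. By (9), the sequence $e(p^jK)-\gamma j(b-j)/2$ is convex on $0\le j\le b$. Its endpoint values are $e(K)$ and $0$. Comparing it with its chord proves the lemma. ∎

### 5.3 Restricting to few coordinates

**Lemma 7.** Let $A,N$ be independent in an abelian group of order $q\ge2$, and put $D=\log q-H(A)$. Then
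$$I(N;A+N)\le\min\{1,\,4q^2H(N)\}\,D .$$
If $q=2$, then $I(N;A+N)\le H(N)\,D$.

*Proof.* The mutual information equals $H(A+N)-H(A)$, so it is at most $D$. It is also at most $H(N)$. This settles the case $D\ge1/(2q^2)$.

Otherwise, let $P$ be the law of $A$ and $u$ the uniform law. Pinsker's inequality gives $\|P-u\|_1^2\le(2\ln2)D<q^{-2}$, so $P\ge1/(2q)$ pointwise. Bounding relative entropy by $\chi^2$, any two translates of $P$ satisfy
$$D_{\rm KL}(P_z\|P_{z'})\le\frac{2q}{\ln2}\|P_z-P_{z'}\|_2^2\le\frac{8q}{\ln2}\|P-u\|_2^2\le\frac{4q}{\ln2}\|P-u\|_1^2\le8qD .$$
Take $z'$ to be a most likely value of $N$, so that $\Pr(N\ne z')\le H(N)$. Then
$$I(N;A+N)\le\sum_zP_N(z)D_{\rm KL}(P_z\|P_{z'})\le8qH(N)D\le4q^2H(N)D.$$

For $q=2$, Mrs. Gerber's lemma [13] says that $H(A+N)$ is a convex function of $H(A)\in[0,1]$ for fixed $N$. Its endpoint values are $H(N)$ and $1$, and the chord bound is the claim. ∎

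Fix $1\le s<r$. Put $\rho=\min\{1,4m^2F_s\}$, except that for $m=4$ we put $\rho=F_1$. Let $S\subseteq\{1,\dots,n\}$ contain each index independently with probability $\rho$. Write $(p^sG)^S$ for the group of vectors supported on $S$ with entries in $p^sG$.

**Lemma 8.** $\mathbb E_S\,e\big((p^sG)^S\big)\ge nF_s-o(n)$.

*Proof.* Consider two channels acting on a uniform symbol $X\in G$.

* The first outputs $C=(X+Z,[Z]_s)$.
* The second outputs $C'$, which is $[X]_s$ with probability $\rho$ and $X$ otherwise, with a flag saying which.

Both outputs determine $[X]_s$. Let $W$ be any variable such that $(W,X)$ is independent of the channel noise. Put $\bar D=I(W;X\mid[X]_s)$. Then
$$\begin{aligned}
I(W;C')&=I(W;[X]_s)+(1-\rho)\bar D,\\
I(W;C)&=I(W;[X]_s)+\bar D-I(Z;X+Z\mid W,[X]_s,[Z]_s).
\end{aligned}$$
Apply Lemma 7 in the group $p^sG$, for each value of the conditioning variables. Since $[Z]_s$ is independent of $(W,[X]_s)$, the last mutual information is at most $\rho\bar D$. Hence $I(W;C)\ge I(W;C')$.

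We tensorize by the usual argument for less noisy channels. Replace $C$ by $C'$ one coordinate at a time, taking $W$ to be $f(\mathbf X)$ together with the outputs at the other coordinates. Those outputs are independent of the current coordinate. So no replacement decreases the conditional entropy of $f(\mathbf X)$ given all outputs. Therefore
$$\mathbb E_S\,e\big((p^sG)^S\big)\ge H(f(\mathbf X)\mid\mathbf Y,[\mathbf Z]_s)\ge I(f(\mathbf X);\mathbf Z\mid\mathbf Y,[\mathbf Z]_s)=nF_s-o(n),$$
by Fano's inequality. ∎

### 5.4 Proof of Theorem 1(b) and (c)

Let $0\le t<s<r$. Let $V$ be uniform on $p^tG$ with probability $\rho$, and zero otherwise. When $S$ is random, a uniform element of $K=(p^tG)^S$ has i.i.d. entries distributed as $V$.

Apply Lemma 6 to $K$ with $b=r-t$ and $j=s-t$, and average over $S$. By (6) and Lemmas 5 and 8, **if $V$ has the law of a sum of $k$ steps, then**
$$\frac{r-t}{r-s}F_s-H(Z)\ \le\ \frac{1+(2p-1)(s-t)(r-t)\,k}{2}\ \Delta . \tag{10}$$
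It remains to find short decompositions of $V$.

**Part (b).** The upper bound follows from (a). For the lower bound we may assume $\tau>0$.

Let $s$ attain $\mu$. Since $H(Z)\ge F_s=(r-s)\mu$, we have $\tau\le s$. Fix an integer $t$ with $0\le t<\tau$. The left side of (10) is then $(\tau-t)\mu$.

Let $a$ be a most likely value of $Z$, and put $\theta=\varepsilon_{t+1}(a)$. Suppose $\theta>0$. Then some $a'\not\equiv a\pmod{p^{t+1}}$ has $P_Z(a)\ge P_Z(a')\ge\theta/m$. Put $d=a'-a$.

By coupling two copies of $Z$ so that they swap $a$ and $a'$, we see that every symmetric variable on $\{0,\pm d\}$ that is nonzero with probability at most $2\theta/m$ is a step.

The subgroup generated by $d$ contains $p^tG$. So we can write $V=Nd$, where $0\le N<m$ and $\Pr(N\ne0)\le\rho$. Put $\ell=\lceil\rho m/(2\theta)\rceil$. Independently, let $\sigma$ be a uniform sign and let $J$ be uniform on $\{1,\dots,\ell\}$. Then $V$ has the law of
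$$\sigma V=\sum_{i=1}^{m-1}\sum_{j=1}^{\ell}\sigma d\,\mathbf 1\{N\ge i,\ J=j\},$$
and each summand is a step.

We have $\rho\le4m^2r\mu$ and $\theta\le1-P_Z(a)\le H(Z)\le r\mu$. Therefore
$$k=(m-1)\ell\le\frac{3m^4r\mu}{\theta}.$$
The right side of (10) is at most $pr^2k\Delta$. Hence
$$\lambda_{t+1}\,\varepsilon_{t+1}(a)\le(\tau-t)\theta\le3pr^3m^4\Delta .$$
This also holds when $\theta=0$. Summing over $t<\tau$ gives $\mathcal E\le3pr^4m^4\Delta$.

**Part (c).** Take $t=0$, $s=1$ and $\rho=h_1$. Then (10) reads
$$h_1-h_0\le(3k+\tfrac12)\Delta. \tag{11}$$

Every symmetric variable on $\{0,\pm1\}$ that is nonzero with probability $2\alpha\le2\varepsilon$ is a step. To see this, with probability $\alpha$ draw $Z'$ from the even part of $P_Z$ and $Z''$ from the odd part. With probability $\alpha$ do the reverse. Otherwise draw $Z'=Z''$ from the remaining mass.

Let $k=\lceil h_1/(2\varepsilon)\rceil$. Since $h_1>h_0\ge2\varepsilon$, we have $k\ge2$. The variable $V$ has the law of $\sigma N$, where $N$ equals $1$ with probability $\rho/2$, equals $2$ with probability $\rho/4$, and is zero otherwise.

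Given $N$, choose a uniform $N$-element subset $I$ of $\{1,\dots,k\}$. Then $\sigma N=\sum_{i=1}^k\sigma\mathbf 1\{i\in I\}$. Each summand is nonzero with probability $\rho/k\le2\varepsilon$, so it is a step. Now (11) gives the first inequality in (c). The second follows from $3\lceil x\rceil+\frac12\le\frac{13}{2}x$ for $x\ge1$. ∎

**The example of [8].** Use the coupling that swaps $0\leftrightarrow1$, $2\leftrightarrow3$ and $1\leftrightarrow3$, with masses $\rho/20$, $\rho/30$ and $\rho/24$ in each direction. It gives a step that takes each nonzero value with probability $\rho/12$.

With $J$ independent and uniform on $\{1,2,3\}$, the identity $V=\sum_jV\mathbf 1\{J=j\}$ writes $V$ as a sum of three such steps. So (11) gives $\Delta^*\ge(h_1-h_0)/9.5>0.0528$, and the sum rate exceeds $2.932$.

## 6. Proof of Proposition 4

The Slepian–Wolf excess is $2-H(Z)\ge h_1-h_0$.

**Group codes.** Suppose that $Z^n$ is decodable from $\phi(Z^n)$ for a homomorphism $\phi$ on $\mathbb Z_4^n$. Conditioning on $[Z^n]_1$ gives $\log|\phi(2G^n)|\ge nh_1-o(n)$. Every finite abelian group $B$ with $4B=0$ has $|B|\ge|2B|^2$. So each rate is at least $2h_1$, and the excess is at least $2(h_1-h_0)$.

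**Quasi group codes.** Let $A,B\in\mathbb Z_4$ be independent, and put $W=A+B$. We have
$$\begin{aligned}
H(W)+H(A-B)&\ge H(2W)+H(2A)+H(B),\\
H(W)-H(2W)&\ge H(A)-H(2A),\\
3H(W)-H(A)-H(B)&\ge H(A-B).
\end{aligned}$$
The first line is submodularity: each of $W$ and $A-B$ determines $2W$, and together they determine $(2A,W)$, whose entropy is at least $H(2A)+H(B)$. The second line is $H(W\mid2W)\ge H(W\mid2W,B)$. The third is the entropic sum–difference inequality [11]. Adding them gives
$$2H(2W)-H(W)\le2\big(2H(W)-H(A)-H(B)\big). \tag{12}$$

In (1), put
$$\alpha=2-H(Z)-\kappa H(W\mid Q)\ge0,\qquad d=2H(W\mid Q)-H(W_1\mid Q)-H(W_2\mid Q).$$
The excess equals $2\alpha+\kappa d$. Also $\kappa H(W\mid2W,Q)\le1-h_1$. Applying (12) conditionally on $Q$,
$$h_1-h_0=2-H(Z)-2(1-h_1)\le\alpha+\kappa\big(2H(2W\mid Q)-H(W\mid Q)\big)\le\alpha+2\kappa d .$$
This is at most twice the excess.

**Letterwise embeddings.** Put $\Phi=u(X_1)+v(X_2)$. Suppose first that, for some $z$, $\Phi$ is constant on $\{Z=z\}$ and also on $\{Z=z+1\}$. Then $u(x+1)-u(x)$ and $v(y+1)-v(y)$ equal one common constant. Up to translations the scheme is a group code, so its excess is at least $2(h_1-h_0)$.

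Otherwise, the set of $z$ for which $\Phi$ is nonconstant on $\{Z=z\}$ meets every adjacent pair in $\mathbb Z_4$. It therefore contains a whole parity class. Given $Z$, the symbol $X_1$ is uniform on four values, so $H(\Phi\mid Z)\ge\varepsilon h(1/4)$. Each rate is at least $H(\Phi)=H(Z)+H(\Phi\mid Z)$. ∎
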